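# The Lawrence–Krammer parameters are not interchangeable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krammer proved that the representation $\rho$ of $B_n$ over $\mathbb Z[q^{\pm1},t^{\pm1}]$ stays faithful when $q$ is a real number with $0<q<1$. He asked whether his earlier method for $B_4$, which fixes $0<t<1$ instead, works for more strands. We show that the invariant cone one would need exists for no such $t$ when $n\ge6$, and fails to exist near $t=1$ when $n=5$. We then bound how far his theorem can extend to numerical $t$, for a fixed number of strands. For $n\geq 13$ and each $q\in(0,1)$, the unfaithful values of $t$ are dense in the unit disk and in $(-1,0)$. For $n\ge16$, an interval $(0,t_0)$ of faithful values has length at most $C'q^{c'n}$. We do not decide whether such an interval exists.

**Contents**

1. Introduction
2. The representation
3. A criterion for unfaithfulness
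4. Negative returns
5. Unfaithful parameters

References

## 1. Introduction

*Background.* Bigelow [3] and Krammer [7] proved that the Lawrence–Krammer representation $\rho\colon B_n\to \mathrm{GL}(V)$ is faithful. In Krammer's version only $t$ has to be a variable, and $q$ may be any real number in $(0,1)$.

Two extensions suggest themselves. The first is to fix $t\in(0,1)$ and keep $q$ variable. This was done for $B_4$ in [6], using a deformation of the cone of positive semi-definite forms, and the introduction of [7] asks about $n>4$. The second is to give numerical values to both parameters. An open set of faithful values would make $B_n$ linear over $\mathbb Q$; see [11] for this question.

Our results are obstructions to both extensions, and each holds from an explicit number of strands on.

*Cones.* Order $\mathbb R((q))$ so that $q$ is positive and infinitesimal. Call a subset of $V$ *proper* if it spans $V$ and the linear forms that are nonnegative on it span $V^*$.

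**Theorem A** (See 4.4). *Let $0<t<1$, and take $V$ over $\mathbb R((q))$. If $n\ge6$, then $V$ contains no proper $B_n$-invariant cone. The same holds for $n=5$ if $t$ is close enough to $1$.*

It follows from the proof of [7, Theorem 6.1] that no nontrivial braid lies in the kernel of $\rho$ along a curve ending at a point $(q_0,0)$ with $0<q_0<1$. With the parameters exchanged, this is false.

**Theorem B** (See 5.1). *Let $n\ge14$. For a dense set of $t_0\in(0,1)$ there are a nontrivial braid $x\in B_n$ and a real algebraic arc in the square $0<q,t<1$, ending at $(0,t_0)$, along which $\rho x=1$.*

*Numerical parameters.* For a complex number $q$, let $Z_n(q)$ be the set of $t\in\mathbb C^*$ at which $\rho$ is unfaithful on $B_n$. For $0<q<1$, Krammer's theorem says that this set is countable.

**Theorem C** (See 5.3). *There are absolute constants $c,C>0$ with the following properties.*

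(a) *If $n\ge13$ and $0<|q|<1$, then $Z_n(q)$ is dense in the unit disk.*

(b) *If $n\ge13$ and $0<q<1$, then $Z_n(q)\cap\mathbb R$ is dense in $(-1,0)$.*

(c) *If $k\ge1$, $n\ge6k+10$ and $0<q<1$, then $Z_n(q)\cap \mathbb R$ is dense in*
$$\{t\in(0,1)\mid q^k<c\,(1-t)^2\,t^C\}.$$

**Corollary D** (See 5.4). *There are absolute constants $c',C'>0$ with the following property. If $n\ge16$, $0<q<1$, $0<t_0\le1$, and $\rho$ is faithful at $(q,t)$ for all $0<t<t_0$, then $t_0\le C'q^{c'n}$.*

*What is not proved.* The statement one would most like is that, for every $n$ and every $q\in(0,1)$, all sufficiently small positive $t$ give a faithful representation. I could neither prove nor disprove it, and this paper produces no new faithful specialization. Theorem C and Corollary D show that the window left for that statement is real, one-sided and exponentially narrow in $n$.

*Sources of the method.* Krammer [7] notes that $V$ is the symmetric square of the Burau module at $t=1$, and Kosyak [5] treats $\rho$ as a quantization of that square. Lemma 2.1 is a form of this observation.

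Turning a vanishing pairing into a commutator in the kernel is the idea of Moody [10], Long–Paton [9] and Bigelow [2] for the Burau representation. Here the Dehn twists of that argument are replaced by elements of the Burau kernel of $B_5$. According to [1], four strands would not supply such elements.

The exponents of $q$ for generic $t$ were determined by Ito and Wiest [4]. Discrete numerical specializations were studied by Scherich [12].

Besides Krammer's theorem, we use three published results.

- The Burau representation of $B_5$ has a nontrivial kernel $K$ [2]. It consists of pure braids, as one sees at $q=1$.
- The representation $\rho$ is irreducible for generic parameters [13].
- Two pure braids either commute or freely generate a free group [8].

*Plan.* Section 2 rewrites $\rho$ and defines certain matrix entries, called returns. Section 3 shows that a return which changes sign produces a kernel. Section 4 constructs negative returns, and Section 5 uses them to locate unfaithful parameters.

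## 2. The representation

We work in characteristic zero and write $q=s^2$ and $\tau=tq^2$. The representation is defined by its right action on a basis $\{x^*_{ij}\}_{1\le i<j\le n}$ of $V^*$ [7, §3]:

$$
\begin{aligned}
x^*_{ik}\sigma_k&=(1-q)x^*_{ik}+x^*_{i,k+1},& x^*_{i,k+1}\sigma_k&=q\,x^*_{ik}&&(i<k),\\
x^*_{k+1,j}\sigma_k&=(1-q)x^*_{k+1,j}+q\,x^*_{kj},& x^*_{kj}\sigma_k&=x^*_{k+1,j}&&(j>k+1),
\end{aligned}\tag{1}
$$

$$
x^*_{k,k+1}\sigma_k=t\Big[q^2x^*_{k,k+1}+q(q-1)\sum_b x^*_{kb}+(q-1)\sum_a q^{k-a+1}x^*_{a,k+1}+(q-1)^2\sum_{a,b}q^{k-a}x^*_{ab}\Big].\tag{2}
$$

The sums run over $a<k$ and $b>k+1$. The remaining $x^*_{ij}$ are fixed by $\sigma_k$.

Let $U$ have basis $e_1,\dots,e_{n-1}$ and coordinates $c_1,\dots,c_{n-1}$, and put $c_0=c_n=0$. The reduced Burau representation $\beta$ acts on $U$ by
$$\beta_ke_k=-qe_k,\qquad \beta_ke_{k\pm1}=e_{k\pm1}+se_k,$$
the other $e_j$ being fixed. Define
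$$\lambda_i=c_i-sc_{i-1},\qquad \mu_j=c_{j-1}-sc_j,\qquad \theta_k=(t-1)\,q\,\lambda_{k+1}\mu_k .$$
We regard quadratic forms on $U$ as linear forms on $\mathrm{Sym}^2U$.

**Lemma 2.1.** *One can identify $V$ with $\mathrm{Sym}^2U$ so that*
$$\sigma_k(u^2)=(\beta_ku)^2+\theta_k(u)\,e_k^2\qquad(u\in U).\tag{3}$$

*Proof.* Put $x^*_{ij}=s^{i+j}\lambda_i\mu_j$. We have
$$c_k=\sum_{i\le k}s^{k-i}\lambda_i=\sum_{j>k}s^{j-k-1}\mu_j,$$
so the $x^*_{ij}$ with $i<j$ span the quadratic forms. By counting, they are a basis. Next,
$$\lambda_k\beta_k=s\lambda_{k+1},\quad \lambda_{k+1}\beta_k=(1-q)\lambda_{k+1}+s\lambda_k,\quad \mu_{k+1}\beta_k=s\mu_k,\quad \mu_k\beta_k=(1-q)\mu_k+s\mu_{k+1},\tag{4}$$
and the other $\lambda_i,\mu_j$ are fixed. So $\mathrm{Sym}^2\beta_k$ satisfies (1). It takes $x^*_{k,k+1}$ to $s^{2k+3}\lambda_{k+1}\mu_k$. This is the bracket in (2), because
$$\lambda_{k+1}=-s\mu_{k+1}+(1-q)\sum_{b>k+1}s^{b-k-2}\mu_b,\qquad \mu_k=-s\lambda_k+(1-q)\sum_{a<k}s^{k-1-a}\lambda_a .$$
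Finally, for $i<j$ the form $\lambda_i\mu_j$ takes the value $1$ on $e_k^2$ if $(i,j)=(k,k+1)$, and $0$ otherwise. Hence the last term of (3) supplies the factor $t$ in (2) and changes nothing else. ∎

For $v\in V$ write $G_{ij}(v)=\langle c_ic_j,v\rangle$. Let $V[a,b]=\mathrm{Sym}^2\langle e_a,\dots,e_b\rangle$. Under $\sigma_a,\dots,\sigma_b$ this is a copy of the representation of $B_{b-a+2}$.

**Lemma 2.2.** *Let $x\in\langle\sigma_a,\dots,\sigma_b\rangle$, and let $N$ be the space of $v$ with $G_{ij}(v)=0$ for all $a-1\le i,j\le b+1$. Then $N$ is invariant under $x$. The operator $\rho x-\mathrm{Sym}^2\beta x$ vanishes on $N$ and has image in $V[a,b]$.*

*Proof.* By (3), both actions of each generator preserve $N$ and $V[a,b]$. They agree on $N$, and they agree modulo $V[a,b]$. ∎

In particular, let $z$ be the full twist on the first $p$ strands. It acts on $V[1,p-1]$ by the scalar $q^{2p}t^2$ [7, Lemma 3.2]. The operator $\beta z$ is $q^p$ on $\langle e_1,\dots,e_{p-1}\rangle$ and is trivial on the quotient. So, for $|q|<1$, the action of $z$ on $V/V[1,p-1]$ is diagonalizable with eigenvalues $q^p$ and $1$.

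Limits will be taken in two senses. *Formal* limits are $s$-adic, over $\mathbb Q[t^{\pm1}]((s))$. *Numerical* limits are locally uniform on $0<|q|,|t|<1$. Put
$$\kappa=\frac{tq(1-q)}{(1+qt)(1-\tau)} .$$

**Lemma 2.3.** *In both senses, $\rho\sigma_k^{\,j}\to P_k$ and $\tau^j\rho\sigma_k^{-j}\to E_k$ as $j\to\infty$. Writing $c_\pm=c_{k\pm1}$, the limits are as follows.*

(a) *$P_k$ leaves $G_{ij}$ unchanged for $i,j\ne k$. For $j\neq k$ it replaces $G_{kj}$ by $\frac{s}{1+q}(G_{k-1,j}+G_{k+1,j})$. It replaces $G_{kk}$ by the value of the form*
$$\frac{q}{(1+q)^2}\Big[(c_-+c_+)^2+\frac{t-1}{1-\tau}(c_+-qc_-)(c_--qc_+)\Big].$$

(b) *$E_kv=\pi_k(v)\,e_k^2$, where*
$$\pi_k=c_k^2-\frac{(1+t)s}{1+qt}\,c_k(c_-+c_+)+\kappa\,(c_-+c_+)^2+\frac{q(1-t)}{1-\tau}\,c_-c_+ .$$
*In particular $\pi_k(e_{k\pm1}^2)=\kappa$.*

*Proof.* By (3), $e_k^2$ is an eigenvector of $\sigma_k$ with eigenvalue $\tau$. On the quotient by it, $\sigma_k$ is diagonalizable with eigenvalues $1$ and $-q$. So the limits exist, and they are the spectral projections for $1$ and $\tau$.

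The vector $u'=\lim\beta_k^ju$ arises from $u$ on replacing $c_k$ by $s(c_-+c_+)/(1+q)$. The vector $u'^2+\theta_k(u')e_k^2/(1-\tau)$ is fixed by $\sigma_k$ and is congruent to $P_k(u^2)$ modulo $e_k^2$. It therefore equals $P_k(u^2)$, which gives (a).

For (b), we have $\pi_k(e_k^2)=1$, and (3) gives $\pi_k\sigma_k=\tau\pi_k$. By symmetry it is enough to check the latter on $e_k^2$, $e_ke_{k+1}$, $e_{k+1}^2$ and $e_{k-1}e_{k+1}$. ∎

**Definition.** A *return* of $B_r$ is a function
$$\Pi_k(g)=\pi_k(g\,e_k^2)=\operatorname{tr}\big((\rho g)E_k\big),\qquad g\in B_r,\quad 1\le k<r.$$

Returns are rational functions of $q$ and $t$, and they do not change when strands are added. Since the $\sigma_k$ are conjugate, every return can be written with any prescribed index $k$.

The last lemma of this section concerns cabling. For $g\in B_r$, let $\hat g\in B_{rk}$ be obtained by replacing each strand with $k$ parallel strands.

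**Lemma 2.4.** *The value of $G_{ik,ik}(\hat g\,e_{ik}^2)$ at $(s,t)$ equals the value of $G_{ii}(g\,e_i^2)$ at $(s^k,t)$.*

*Proof.* Put $C_j=c_{jk}$. We show that $\hat\sigma_j$ acts on quadratic forms in the $C_i$ as $\sigma_j$ acts on quadratic forms in the $c_i$, with $s^k$ in place of $s$.

The braid $\hat\sigma_j$ is a positive word in the $\sigma_l$ with $|l-jk|<k$. In it, each strand of the left block crosses each strand of the right block once. By (3), $\sigma_l$ acts through $\beta_l$ on every form that vanishes on $e_l^2$. So $\hat\sigma_j$ acts through $\beta$ on all multiples of $C_i$ with $i\ne j$.

Now let $a$ lie in the left block and $b$ in the right block, and follow $\lambda_a\mu_b$ through the word using (4). The first index only moves right and the second only moves left. The form vanishes on $e_l^2$ except at the one letter where the two indices cross, and there it gains a factor $t$. Hence $\lambda_a\mu_b$ is sent to $t$ times its image under $\beta$, and $\beta$ sends $\lambda_a$ to $s^k\lambda_{a+k}$. Summing over the blocks, we have
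$$C_j-s^kC_{j-1}=\sum_a s^{jk-a}\lambda_a,\qquad C_j-s^kC_{j+1}=\sum_b s^{b-jk-1}\mu_b .$$
So $\beta\hat\sigma_j$ takes $C_j$ to $-q^kC_j+s^k(C_{j-1}+C_{j+1})$, and $\hat\sigma_j$ takes the product of the two displayed forms to $t$ times its image under $\beta$. These rules determine the action, and they depend on $k$ only through $s^k$. ∎

## 3. A criterion for unfaithfulness

Let $n\ge10$, and identify $B_{n-8}$ with $\langle\sigma_5,\dots,\sigma_{n-5}\rangle\subset B_n$. For $g$ in this subgroup, define the Laurent polynomial
$$F(g)=G_{n-5,n-5}(g\,e_4^2).$$

**Proposition 3.1.** *If $F(g)$ is not the zero polynomial, then there is a nontrivial braid in $B_n$ that lies in the kernel of $\rho$ at every zero of $F(g)$.*

*Proof.* Let $K$ and $K'$ be the copies of the Burau kernel on the first five and the last five strands. Both act trivially on $U$. For $h\in K$ and $y\in K'$, put
$$x=ghg^{-1},\qquad A=\rho y-1,\qquad B=\rho x-1 .$$
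Lemma 2.2 gives three facts.

- The image of $\rho h-1$ lies in $V[1,4]$.
- For $v\in V[1,4]$ we have $gv\in V[1,n-5]$ and $G_{n-5,n-5}(gv)=G_{44}(v)F(g)$.
- For $v\in V[1,n-5]$ we have $Av=G_{n-5,n-5}(v)\,Ae_{n-5}^2$.

Together they show that
$$AB(gv)=F(g)\;G_{44}(hv-v)\;Ae_{n-5}^2\qquad(v\in V).\tag{5}$$

We first take generic parameters and choose $h$ and $y$. Since $K$ is normal in $B_5$, the images of the operators $\rho h-1$ span a $B_5$-submodule of $V[1,4]$. It is nonzero by faithfulness, and so it is all of $V[1,4]$ by irreducibility. We may therefore choose $h$ such that $G_{44}(hv-v)\neq0$ for some $v$.

Similarly, the fixed space of $K'$ is invariant under $\sigma_{n-4},\dots,\sigma_{n-1}$. If it contained $e_{n-5}^2$, it would contain $E_{n-4}e_{n-5}^2=\kappa e_{n-4}^2$, and hence all of $V[n-4,n-1]$. This contradicts faithfulness for $B_5$. We may therefore choose $y$ with $Ae_{n-5}^2\ne0$.

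With these choices, (5) gives $AB\ne0$ generically. The image of $AB$ lies in $V[n-4,n-1]$, and that of $BA$ lies in $V[1,n-5]$. These two spaces meet in $0$, so $AB\ne BA$. Thus the pure braids $x$ and $y$ do not commute. By [8] they freely generate a free group, and so
$$\big[[x,y],[x,y^2]\big]\ne1 .$$

Now specialize to a zero of $F(g)$. Then $AB=0$ by (5), and therefore $A(\rho x)^{-1}=A$. It follows that
$$\rho(xyx^{-1}y^{-1})=1+B(\rho y)^{-1}A .$$
In the same way, $\rho[x,y^2]$ has the form $1+BMA$. Any two operators of this form commute, because $AB=0$. So the double commutator lies in the kernel. ∎

**Lemma 3.2.** *For every return $\Pi$ of $B_{n-8}$ there are $g_j\in B_{n-8}$ such that $\tau^{2j}F(g_j)\to q^{n-10}\kappa\,\Pi$, both formally and numerically.*

*Proof.* Write $\Pi=\Pi_5(g)$. The braid $\sigma_k\sigma_{k+1}$ conjugates $\sigma_k$ to $\sigma_{k+1}$, and by (3) it sends $e_k^2$ to $qe_{k+1}^2$. A product $w$ of such braids therefore satisfies $\pi_{n-5}\,w=q^{n-10}\pi_5$. Take $g_j=\sigma_{n-5}^{-j}\,wg\,\sigma_5^{-j}$ and apply Lemma 2.3. ∎

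**Corollary 3.3.** *Fix $q$ with $0<|q|<1$, and let $\Pi$ be a return of $B_{n-8}$, viewed as a function of $t$.*

(a) *If $\Pi$ has an isolated zero in an open disk $D\subset\{0<|t|<1\}$, then $D$ meets $Z_n(q)$.*

(b) *If $0<q<1$ and $\Pi$ takes both signs on an interval $I$ contained in $(-1,0)$ or $(0,1)$, then $I$ meets $Z_n(q)$.*

*Proof.* For large $j$, the function $F(g_j)$ has a zero in $D$ or in $I$ and does not vanish identically. This follows from Hurwitz's theorem in (a) and from the intermediate value theorem in (b). Now apply Proposition 3.1. ∎

## 4. Negative returns

We compute lowest terms in $s$. Let $\mathcal O=\mathbb Q[t^{\pm1}][[s]]$.

**Definition.** A vector $v$ has *profile* $d=(d_1,\dots,d_{n-1})$ if $G_{ij}(v)\in s^{d_i+d_j}\mathcal O$ for all $i,j$. Its *leading matrix* $H$ with respect to $d$ consists of the coefficients of $s^{d_i+d_j}$, which are allowed to vanish. We put $d_0=d_n=\infty$.

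**Lemma 4.1.** *Each of the following moves changes only $d_k$ and row and column $k$ of $H$. Throughout, $j\neq k$.*

(a) (Copy.) *Suppose $\{l,l'\}=\{k-1,k+1\}$ and $d_l<d_{l'}$. After $P_k$, the new values are $d_k=d_l+1$, $H_{kj}=H_{lj}$ and $H_{kk}=H_{ll}$.*

(b) (Merge.) *Suppose $d_{k-1}=d_{k+1}$. After $P_k$, the new values are $d_k=d_{k-1}+1$ and*
$$H_{kj}=H_{k-1,j}+H_{k+1,j},\qquad H_{kk}=H_{k-1,k-1}+(1+t)H_{k-1,k+1}+H_{k+1,k+1}.$$

(c) (Twist.) *Suppose $d_k\le d_{k\pm1}$. Then $\sigma_k^{-1}$ lowers $d_k$ by $2$, multiplies $H_{kj}$ by $-1$, and multiplies $H_{kk}$ by $t^{-1}$.*

*Moreover, if $d_k\le d_{k\pm1}$, then $\pi_k(v)=s^{2d_k}(H_{kk}+O(s))$.*

*Proof.* Parts (a), (b) and the last assertion are read off from Lemma 2.3. For (c), inverting (3) gives
$$\sigma_k^{-1}(u^2)=(\beta_k^{-1}u)^2+(t^{-1}-1)\,q^{-2}\lambda_k(u)\mu_{k+1}(u)\,e_k^2,$$
and $c_k\beta_k^{-1}=-q^{-1}(c_k-sc_{k-1}-sc_{k+1})$. ∎

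Suppose we copy an index to both of its neighbours and merge the copies back. Its off-diagonal entries with distant indices are doubled, but its diagonal entry is multiplied by only $3+t$. We do this repeatedly at two places that are kept apart.

Lists of moves below are in the order of application, and a number $k$ in a list stands for $P_k$.

**Proposition 4.2.** *Let $n=6$, $L\ge0$ and $b\ge1$. There are a product $W$ of operators $P_k$ and $\sigma_k^{-1}$ and an integer $d$ such that both $\pi_3(We_3^2)$ and $G_{33}(We_3^2)$ have the form*
$$s^{2d}\Big[(1+t)\big(t^{-b}(3+t)^L-4^L\big)+O(s)\Big].\tag{6}$$

*Proof.* Give $e_3^2$ the profile $(2,1,0,1,2)$ and apply $2,4,5,3,4$. The first three moves are copies. The result has profile $(2,1,2,3,2)$ and $H_{22}=H_{25}=H_{55}=1$.

Adding a constant to the profile does not affect the rules. So suppose the profile is $(1,0,1,2,1)$ and $(H_{22},H_{25},H_{55})=(w,X,y)$. Apply the following moves.

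| moves | new profile | effect |
|---|---|---|
| $1,3$ | $(1,0,1,2,1)$ | $1$ and $3$ are copies of $2$ |
| $2$ | $(1,2,1,2,1)$ | $H_{22}=(3+t)w,\ H_{25}=2X$ |
| $1,3$ | $(3,2,3,2,1)$ | $1$ is a copy of $2$ |
| $4,5$ | $(3,2,3,2,3)$ | $4$ is a copy of the old $5$ |
| $2$ | $(3,4,3,2,3)$ | $(H_{11},H_{14},H_{44})=((3+t)w,\,2X,\,y)$ |

Up to a constant, the last profile is the mirror image of the first. Repeat the eight moves with each $k$ replaced by $6-k$. This restores the first profile up to a constant, and now
$$(H_{22},H_{25},H_{55})=\big((3+t)w,\ 4X,\ (3+t)y\big).$$
After $L$ such rounds we have $w=y=(3+t)^L$ and $X=4^L$.

Normalize the profile to $(1,0,1,2,1)$ and apply $\sigma_2^{1-b}\sigma_5^{-b}$. The profile becomes $(1,2-2b,1,2,1-2b)$, and
$$(H_{22},H_{25},H_{55})=(t^{1-b}w,\,-X,\,t^{-b}w).$$
Then $P_4$ copies $5$, which makes $d_4=d_2$. The merge $P_3$ gives
$$H_{33}=t^{1-b}w-(1+t)X+t^{-b}w=(1+t)(t^{-b}w-X).$$
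Finally, the moves $1,2,5,4$ leave $H_{33}$ alone and make $d_2=d_4=d_3+1$. ∎

With five strands the two places cannot be kept apart in this way, but the effect survives near $t=1$.

**Proposition 4.3.** *For $n=5$ there is a product $W$ of operators $P_k$ and $\sigma_k^{-1}$ such that $\pi_3(We_2^2)=s^{2d}(f(t)+O(s))$, where $f(t)<0$ for all $t<1$ close to $1$.*

*Proof.* Put $\ell=3+t$ and $\eta=1-t$. At profile $(1,0,1,2)$ we record $(w,X,y)=(H_{22},H_{24},H_{44})$. Starting from $e_2^2$, the moves $3,4$ give $(1,1,1)$.

Let $M$ be the list $1,3,2,1,3$. It leads to the profile $(3,2,3,2)$, with
$$H_{11}=H_{22}=\ell w,\qquad H_{14}=H_{24}=2X,\qquad H_{44}=y,\qquad H_{33}=\ell w+2(1+t)X+y .$$
There are two ways back to the starting profile.

(i) Follow $M$ by $\sigma_2^{-1}$. The result has profile $(3,0,3,2)$, and hence also profile $(1,0,1,2)$. The new record is $(\ell w/t,\,-2X,\,y)$.

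(ii) Follow $M$ by $2,3,4$. The profile is then $(3,4,3,4)$, and $3$ and $4$ are copies of the old $4$. The merges $2,3$ give the profile $(3,4,5,4)$, and the copies $2,4,1$ give $(5,4,5,6)$. The new record is
$$\big(\ell w,\ \ell w+4X,\ \ell w+4(1+t)X+\ell y\big).$$

Let $(w_i,X_i,y_i)$ be the record after $i$ rounds of type (ii). At $t=1$ it equals $4^i(1,i+1,(i+1)^2)$. The quantity $\delta_i=X_i^2-w_iy_i$ satisfies
$$\delta_{i+1}=16\delta_i+\eta\,(8w_iy_i+16w_iX_i)+O(\eta^2).$$
Hence $\delta_{63}=16^{63}S\eta+O(\eta^2)$, where $S=\sum_{r=1}^{63}(r^2/2+r)=44688$.

After these $63$ rounds, perform five rounds of type (i), then $M$, then $2,4$. Now $d_3<d_2,d_4$, and
$$f=H_{33}=\tilde w-(2-\eta)\tilde X+y_{63},\qquad \tilde w=t^{-5}\ell^6w_{63},\quad \tilde X=2^6X_{63}.$$
At $t=1$ the three numbers $\tilde w$, $\tilde X$, $y_{63}$ all equal $N=4^{69}$. Therefore
$$\frac fN=\eta+\frac{\tilde w\,y_{63}-\tilde X^2}{N^2}+O(\eta^2)=\Big(1+5-\frac64-\frac{S}{4^6}\Big)\eta+O(\eta^2).$$
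The coefficient of $\eta$ is negative, since $S/4^6>10$. ∎

**Theorem 4.4.** *Theorem A holds.*

*Proof.* Fix $t$. The leading coefficient in (6) is negative for $b=1$ and large $L$. Replacing each $P_k$ by a sufficiently high power of $\sigma_k$ does not change that coefficient. So $B_6$ has a return $\Pi_3(g)$ that is negative in $\mathbb R((q))$. For $t$ near $1$ the same holds in $B_5$, by Proposition 4.3 and the identity $\sigma_3\sigma_2e_3^2=qe_2^2$.

Suppose $\mathcal C$ is a proper invariant cone. Choose $v\in\mathcal C$, and a form $\varphi$ nonnegative on $\mathcal C$, with $\varphi(E_3v)\ne0$. For every braid $h$,
$$0\le\tau^{2j}\varphi(\sigma_3^{-j}h\sigma_3^{-j}v)\longrightarrow\Pi_3(h)\,\varphi(E_3v).$$
Taking $h=1$ and $h=g$ gives a contradiction. ∎

We also need negativity at numerical values of $q$.

**Lemma 4.5.** *There are absolute constants $c,C>0$ with the following property. Whenever $0<t<1$ and $0<q<c(1-t)^2t^C$, some $g\in B_6$ has $G_{33}(g\,e_3^2)<0$ at $(q,t)$.*

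*Proof.* Put $\eta=1-t$. Apply Proposition 4.2 with $b=1$ and
$$L=\lceil4+4\eta^{-1}\log(1/t)\rceil\le9+4\log(1/t).$$
Then $((3+t)/4)^L\le e^{-\eta L/4}\le te^{-\eta}$. So the leading coefficient in (6) is at most $-\eta/2$.

The product $W$ has $16L+12$ factors. In the coordinates $s^{-d_i-d_j}G_{ij}$, each factor is one of finitely many matrices. By Lemma 2.3 their entries are smooth on $0\le s\le\frac12$, $0\le t\le1$. The only exception is the single factor $\sigma_5^{-1}$, whose entries become smooth after multiplication by $t$.

By telescoping, the error term in (6) is at most $C_1^{L+1}s/t\le C_2\,s\,t^{-C_3}$, with absolute constants $C_i$. For suitable $c\le\frac14$ and $C$, this is less than $\eta/2$. So $G_{33}(We_3^2)<0$. It remains to replace each $P_k$ by a high power of $\sigma_k$. ∎

**Lemma 4.6.** *Fix $0<q<1$ and $k\ge1$. For all but finitely many $t\in(0,1)$ with $q^k<c(1-t)^2t^C$, some return of $B_{6k}$ is negative at $(q,t)$.*

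*Proof.* Put $p=3k$. Lemmas 4.5 and 2.4 give $\hat g\in B_{2p}$ with $G_{pp}(\hat g\,e_p^2)<0$.

Let $z$ be the product of the full twists on the first $p$ and the last $p$ strands. By Lemma 2.2 and the remarks after it, $1$ is a simple eigenvalue of $\rho z$. The other eigenvalues are among $q^p$, $q^{2p}$ and $q^{2p}t^2$. The form $G_{pp}$ is invariant under $z$. So there is a vector $v_\infty$ with $z^jv\to G_{pp}(v)\,v_\infty$ for all $v$, and
$$\Pi_p(z^jh)\to\gamma\,G_{pp}(h\,e_p^2),\qquad\gamma=\pi_p(v_\infty).$$
If $\gamma\ne0$, then one of $h=1$ and $h=\hat g$ gives a negative return.

The function $\gamma$ is rational in $t$ and regular at $t=1$. At $t=1$ we have $v_\infty=u^2$, where $u$ is fixed by all $\beta_l$ with $l\ne p$ and $c_p(u)=1$. This vector has
$$c_{p\pm1}(u)=s\,\frac{1-q^{p-1}}{1-q^p}<s .$$
So $\gamma(1)=\big(1-2s\,c_{p-1}(u)/(1+q)\big)^2>0$, and $\gamma$ has only finitely many zeros. ∎

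## 5. Unfaithful parameters

**Theorem 5.1.** *Theorem B holds.*

*Proof.* The function
$$\phi(t)=\frac{\log\big(4/(3+t)\big)}{\log(1/t)}$$
is positive, analytic and nonconstant on $(0,1)$. So the points $t_0$ at which $\phi(t_0)$ is a rational number $b/L$ and $\phi'(t_0)\ne0$ are dense. Such a point is a simple zero of the leading coefficient in (6).

As in the proof of Theorem 4.4, some return of $B_6\subset B_{n-8}$ has this leading coefficient. Since $\kappa=tq+O(q^2)$, Lemma 3.2 gives a braid $g_j$ for which $F(g_j)$ has the same leading coefficient up to a power of $t$. By the implicit function theorem, $F(g_j)$ vanishes on a real arc $t=t(s)$ with $t(0)=t_0$. Now apply Proposition 3.1. ∎

To obtain density, we let two commuting twists compete. Fix $p\ge3$, and put $\zeta=q^{2p}t^2$.

**Lemma 5.2.** *Let $\Pi$ be a return of $B_p$. For every $j$ there are returns $f_{a,b}$ of $B_{p+2}$, indexed by $a,b\ge0$, such that*
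$$f_{a,b}=A_j\,\zeta^{-b}+\kappa^2\,\tau^{-a}+O\Big(|t|^{\,b+a/2}\max\big(|\zeta|^{-b},|\tau|^{-a}\big)\Big).\tag{7}$$
*For fixed $j$, the error is uniform in $a,b$ and locally uniform on $0<|q|,|t|<1$. Moreover, $\tau^{2j}A_j\to\kappa^2\,\Pi$ numerically.*

*Proof.* Write $\Pi=\Pi_{p-1}(g)$ and $h=\sigma_{p-1}^{-j}\,g\,\sigma_{p-1}^{-j}$. Let $z$ be the full twist of $B_p$, and put
$$f_{a,b}=\Pi_p(\sigma_{p+1}^{-a}z^{-b}h).$$
The braids $\sigma_{p+1}$, $z$ and $h$ commute. The joint eigenspaces of the first two give a decomposition
$$V=V[1,p-1]\oplus\langle e_{p+1}^2\rangle\oplus V'.$$

On the first summand, $z=\zeta$ and $\sigma_{p+1}=1$. Let $Q$ be the projection onto it. This summand contributes $A_j\zeta^{-b}$, where $A_j=\pi_p(hQe_p^2)$. Since $E_{p-1}Q=E_{p-1}$, Lemma 2.3 gives $\tau^{2j}A_j\to\kappa^2\Pi$.

On the second summand, $z=h=1$ and $\sigma_{p+1}=\tau$. It contributes $\pi_p(E_{p+1}e_p^2)\,\tau^{-a}=\kappa^2\tau^{-a}$.

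On $V'$, both $z$ and $\sigma_{p+1}$ are diagonalizable. The eigenvalues of $z$ lie in $\{1,q^p\}$, and those of $\sigma_{p+1}$ lie in $\{1,-q\}$. So $V'$ contributes $O(|q|^{-pb-a})$, and
$$|q|^{-pb-a}=|t|^{\,b+a/2}\,|\zeta^{-b}\tau^{-a}|^{1/2}.\qquad∎$$

**Theorem 5.3.** *Theorem C holds, with the constants of Lemma 4.5.*

*Proof.* For fixed $q$, the ratio
$$r(t)=\frac{\log|\zeta|}{\log|\tau|}=2+\frac{(2p-4)\log|q|}{2\log|q|+\log|t|}$$
is a strictly monotone function of $|t|$. For positive $a$ and $b$, we have $|\zeta|^{-b}>|\tau|^{-a}$ exactly when $r(t)>a/b$.

(b), (c). Let $I$ be an open interval in the stated range. After shrinking $I$, there is a return $\Pi$ of $B_p$ that is negative on $I$. In (b), take $p=3$ and $\Pi=\Pi_1(\sigma_1)=\tau$. In (c), take $p=6k$ and use Lemma 4.6.

Choose distinct points $t_1,t_2\in I$, and take $j$ so large that $A_j<0$ at both. Choose positive integers $a$ and $b$, with $a$ even, such that $a/b$ lies strictly between $r(t_1)$ and $r(t_2)$. By (7), for large $N$ the return $f_{Na,Nb}$ is negative at one of the two points and positive at the other. Since $p+2\le n-8$, Corollary 3.3(b) shows that $I$ meets $Z_n(q)$.

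(a). Let $D$ be an open disk whose closure lies in $\{0<|t|<1\}$. Take $p=3$ and $\Pi=1$, and take $j$ so large that $A_j$ has no zero in $D$. Choose $a/b$ in the interior of $r(D)$.

By (7), the functions $N^{-1}\log|f_{Na,Nb}|$ are bounded above on $D$. Off the circle $r(t)=a/b$, they converge to
$$\max(-b\log|\zeta|,\,-a\log|\tau|).$$
Suppose that infinitely many of the $f_{Na,Nb}$ had no zero in $D$. By Harnack's principle, a subsequence of these functions would converge to a harmonic function on $D$. That function would agree with two different harmonic functions on two open subsets, which is impossible.

So for large $N$, the return $f_{Na,Nb}$ has a zero in $D$, and it does not vanish identically. Corollary 3.3(a) finishes the proof. ∎

**Corollary 5.4.** *Corollary D holds.*

*Proof.* Let $k=\lfloor(n-10)/6\rfloor$, so that $k\ge n/21$. By Theorem C(c), every $t$ with $0<t<t_0/2$ satisfies
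$$q^k\ge c(1-t)^2t^C\ge ct^C/4 .$$
Hence $t_0\le2(4/c)^{1/C}q^{\,n/(21C)}$. ∎

## References

[1] V. Bharathram, J. S. Birman and T. E. Brendle, The Burau representation of the braid group is faithful for $n=4$, arXiv:2607.05283.

[2] S. Bigelow, The Burau representation is not faithful for $n=5$, *Geom. Topol.* **3** (1999), 397–404.

[3] S. Bigelow, Braid groups are linear, *J. Amer. Math. Soc.* **14** (2001), 471–486.

[4] T. Ito and B. Wiest, Lawrence–Krammer–Bigelow representations and dual Garside length of braids, *Geom. Topol.* **19** (2015), 1361–1381.

[5] A. Kosyak, The Lawrence–Krammer representation is a quantization of the symmetric square of the Burau representation, arXiv preprint.

[6] D. Krammer, The braid group $B_4$ is linear, *Invent. Math.* **142** (2000), 451–486.

[7] D. Krammer, Braid groups are linear, *Ann. of Math.* **155** (2002), 131–156.

[8] C. J. Leininger and D. Margalit, Two-generator subgroups of the pure braid group, *Geom. Dedicata* **147** (2010), 107–113.

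[9] D. D. Long and M. Paton, The Burau representation is not faithful for $n\ge6$, *Topology* **32** (1993), 439–447.

[10] J. A. Moody, The Burau representation of the braid group $B_n$ is unfaithful for large $n$, *Bull. Amer. Math. Soc.* **25** (1991), 379–384.

[11] A. Olshanskii and V. Shpilrain, Linear average-case complexity of algorithmic problems in groups, arXiv:2205.05232.

[12] N. C. Scherich, Discrete real specializations of sesquilinear representations of the braid groups, arXiv:1910.04595.

[13] M. G. Zinno, On Krammer's representation of the braid group, *Math. Ann.* **321** (2001), 197–211.
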